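\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\let\eps\varepsilon
\let\subset\subseteq
\newcommand{\Gnp}{\mathcal{G}_{n,p}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\coN}{N^{\cap}}
\DeclareMathOperator{\Prob}{\mathbb{P}}
\DeclareMathOperator{\Exp}{\mathbb{E}}
\DeclareMathOperator{\stars}{stars}

\title[Almost spanning bipartite subgraphs after edge removal]
{Almost spanning bipartite subgraphs of random graphs after edge removal:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  B\"ottcher, Kohayakawa and Taraz proved that for
  $p\gg(\log n/n)^{1/\Delta}$ the random graph $\Gnp$ has local resilience
  $\frac12-o(1)$ for containing all almost spanning bipartite graphs with
  maximum degree~$\Delta$ and sublinear bandwidth. We give a short and
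  elementary proof of their theorem, for the same range of~$p$. It uses no
  regularity inheritance, blow-up lemma or container theorem. Its only
  outside tools are Hall's theorem and the inequalities of Markov,
  Chebyshev and Chernoff.
\end{abstract}

\maketitle

\section{Introduction and results}
\label{sec:intro}

How many edges must an adversary remove from a graph to destroy one of its
properties? One answer is given by the \emph{local resilience} of the graph,
in the sense of Sudakov and Vu~\cite{SV}. This is the least~$r$ such that the
property can be destroyed by deleting at most an $r$-fraction of the edges at
each vertex. Dirac's theorem, for instance, shows that the local resilience
of~$K_n$ for Hamiltonicity is $\frac12-o(1)$.

The same value appears in the binomial random graph~$\Gnp$. Asymptotically
almost surely (a.a.s.), it is the local resilience for Hamilton cycles when
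$p>\log^4n/n$~\cite{SV}, and for almost spanning trees of bounded degree when
$p\gg1/n$~\cite{BCS}. A larger value is impossible, since the adversary can
cut the graph into two halves.

B\"ottcher, Kohayakawa and Taraz~\cite{BKT} obtained such a result for a much
richer class. Say that a graph has \emph{bandwidth} at most~$b$ if its
vertices can be listed so that the positions of adjacent vertices differ by
at most~$b$.

\begin{theorem}[\cite{BKT}]\label{thm:main}
  Given $\eta,\gamma>0$ and an integer $\Delta\ge2$, there are $\beta,c>0$
  such that for $p\ge c(\log n/n)^{1/\Delta}$ the graph $\Gamma=\Gnp$ a.a.s.\
  has the following property. If $G$ is a spanning subgraph of~$\Gamma$ with
  $\deg_G(v)\ge(\frac12+\gamma)\deg_\Gamma(v)$ for every vertex~$v$, then $G$
  contains every bipartite graph~$H$ with at most $(1-\eta)n$ vertices,
  maximum degree at most~$\Delta$ and bandwidth at most~$\beta n$.
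\end{theorem}

The purpose of this note is to prove Theorem~\ref{thm:main} from first
principles. Two steps account for most of the saving. First, we count common
neighbours by a short sampling argument, which asks of~$\Gamma$ only that it
has the expected number of edges in every union of few rectangles
$X\times Y$. This replaces regularity inheritance. Second, we embed~$H$ one
thin layer at a time, each time into a much larger reserved set. Hall's
condition is then needed only for small sets, where a union bound gives it.
This replaces the blow-up and connection lemmas.

Section~\ref{sec:background} discusses earlier proofs and the ideas we
borrow. After the preparations in
Sections~\ref{sec:rect}--\ref{sec:joint} we prove Theorem~\ref{thm:main} in
Section~\ref{sec:proof}. The two partition lemmas used there are proved in
Sections~\ref{sec:G} and~\ref{sec:H}.

\section{Background}
\label{sec:background}

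Theorem~\ref{thm:main} is a sparse relative of the bandwidth theorem of
B\"ottcher, Schacht and Taraz~\cite{BST}, which Huang, Lee and
Sudakov~\cite{HLS} transferred to~$\Gnp$ for constant~$p$. The proof
in~\cite{BKT} starts from the sparse regularity lemma~\cite{Ko} and applies
the bandwidth theorem to the reduced graph. Most of~$H$ is embedded by a
constrained blow-up lemma, which rests on the hypergraph packing lemma
of~\cite{RRT}, and the rest by a connection lemma. Both depend on the
inheritance of regularity by very small sets~\cite{GKRS,KRSS}.

Allen, B\"ottcher, H\`an, Kohayakawa and Person~\cite{ABHKP} later extended
the theorem to any chromatic number, and Allen, B\"ottcher, Ehrenm\"uller and
Taraz~\cite{ABET} obtained a spanning version. These results are stronger
than Theorem~\ref{thm:main} and give further proofs of it. They rely on
sparse regularity, on inheritance and on the sparse blow-up lemma
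of~\cite{ABHKP}, which is also the key tool in the recent work~\cite{ABKN}.
In another direction, Campos, Dahia, Marciano and Mota~\cite{CDMM} embed
bounded degree graphs of small linear size in colour classes of~$\Gnp$, for
smaller~$p$. Their method may well adapt to local resilience. It uses a new
container lemma together with Szemer\'edi's regularity lemma.

Several ingredients of our proof have earlier sources. From~\cite{BKT} we
keep the division into a lemma for~$G$ and a lemma for~$H$. We also keep the
plan, which goes back to~\cite{ACKRRS,RRT}, of embedding one colour class so
as to avoid bad tuples and finding the other as a matching. Hall's condition
is verified by counting stars, as in~\cite{KRSS,BKT}. Our greedy way of
avoiding bad tuples is essentially that of Conlon~\cite{Con} and of Fox and
Sudakov~\cite{FS}. Lee~\cite{Lee} embeds bipartite graphs of small bandwidth
block by block in dense graphs, and allocating pieces of~$H$ at random is a
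standard device (see, e.g.,~\cite{BHT}).

Lemma~\ref{lem:G} below is a one-sided form of the sparse regularity lemma.
We prove it by the usual repeated refinement, with an area in place of the
energy. Lemma~\ref{lem:joint} is a variant, with a weaker constant, of the
common neighbourhood lemma of~\cite{BKT}, whose prototype is due to
Kohayakawa and R\"odl~\cite{KR}. Describing an adversarial subgraph by a
small sample, so that a union bound becomes possible, is the fingerprint idea
of the container method; compare in particular Nenadov~\cite{NenKLR,NenDM}.
Here it is enough to record the sample as a list of rectangles.

\section{Rectangles and dense pairs}
\label{sec:rect}

From now on $\Delta\ge2$ is fixed, $(\log n/n)^{1/\Delta}\le p\le1$, and
$G\subset\Gamma$ are graphs on $V=[n]$. We always assume that~$n$ is large in
terms of the constants chosen, and our $o(\cdot)$ terms depend on these
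constants only. We use two forms of Chernoff's inequality for a binomial
random variable~$X$ (see~\cite[Theorem~2.1 and Corollary~2.4]{JLR}):
\begin{alignat}{2}
  \Prob\big(|X-\Exp X|\ge t\big)&\le2e^{-t^2/(3M)}
    &\qquad&\text{if $\Exp X\le M$ and $0<t\le M$},\label{eq:ch1}\\
  \Prob(X\ge t)&\le e^{-t}&&\text{if $t\ge7\Exp X$}.\label{eq:ch2}
\end{alignat}

For $Z\subset V\times V$ let $e_G(Z)$ count the ordered pairs $(x,y)\in Z$
with $xy\in E(G)$. A \emph{rectangle} is a set $X\times Y$ with
$X,Y\subset V$. We call~$\Gamma$ \emph{uniform} if
\[
  \big|e_\Gamma(Z)-p|Z|\big|\le pn^2/(\log n)^{1/5}
\]
whenever $Z$ is a union of at most $pn/\sqrt{\log n}$ rectangles. All that
matters about the error term is that it is $o(pn^2)$.

\begin{lemma}\label{lem:uniform}
  The graph $\Gamma=\Gnp$ is a.a.s.\ uniform.
\end{lemma}
\begin{proof}
  There are at most $4^n$ rectangles, so there are
  $\exp\big(O(pn^2/\sqrt{\log n})\big)$ sets~$Z$ to consider. Put
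  $t:=\frac13pn^2/(\log n)^{1/5}$, and split~$Z$ into three parts according
  to whether $x<y$, $x>y$ or $x=y$. The last part causes an error of at most
  $pn\le t$. For each other part~$Z'$ the variable $e_\Gamma(Z')$ is binomial
  with mean $p|Z'|\le pn^2$. By~\eqref{eq:ch1}, its error exceeds~$t$ with
  probability at most $2\exp\big(-\frac1{27}pn^2/(\log n)^{2/5}\big)$. As
  $\frac25<\frac12$, the union bound applies.
\end{proof}

A pair $(X,Y)$ of nonempty subsets of~$V$, not necessarily disjoint, is
\emph{$(\eps,d,p)$-dense} if
\[
  e_G(X'\times Y')\ge dp|X'||Y'|
\]
for all $X'\subset X$ and $Y'\subset Y$ with $|X'|\ge\eps|X|$ and
$|Y'|\ge\eps|Y|$. This notion is symmetric in $X$ and~$Y$, and it becomes
stronger as~$\eps$ decreases.

Finally, $\coN_G(S)$ denotes the set of common neighbours in~$G$ of the
vertices of a set or tuple~$S$; it equals~$V$ if $S$ is empty. For a
family~$\cS$ of tuples and a set $Y\subset V$ we write
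\[
  \stars(\cS,Y):=\sum_{S\in\cS}\big|\coN_G(S)\cap Y\big|.
\]

\section{Main lemmas}
\label{sec:main}

We need four lemmas. The first divides most of~$G$ into clusters, which may
have different sizes.

\begin{lemma}[Lemma for $G$]\label{lem:G}
  Let $0<\gamma<\frac12$ and $d:=\gamma^2/20$. For every $0<\eps\le d$ there
  is $0<\xi<1$ such that the following holds. Suppose that $\Gamma$ is
  uniform and that $\deg_G(v)\ge(\frac12+\gamma)\deg_\Gamma(v)$ for all
  $v\in V$. Then there are disjoint subsets of~$V$, called \emph{clusters},
  such that
  \begin{enumerate}[label={\rm(G\arabic*)}]
    \item\label{G:size} each cluster has at least $\xi n$ vertices, and their
      union~$V^*$ has at least $(1-\frac\gamma2)n$ vertices,
    \item\label{G:deg} for each cluster~$U$, the clusters~$W$ for which
      $(U,W)$ is $(\eps,d,p)$-dense (possibly including~$U$) together have
      more than $n/2$ vertices.
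  \end{enumerate}
\end{lemma}

The second lemma cuts~$H$ into thin layers and assigns them to clusters,
leaving some room in every cluster.

\begin{lemma}[Lemma for $H$]\label{lem:H}
  For all $0<\gamma<\frac12$ and $\xi,\alpha>0$ there is $\beta>0$ such that
  the following holds. Let clusters satisfying \ref{G:size} and~\ref{G:deg}
  be given, and let~$H$ be a bipartite graph with at most $(1-\gamma)n$
  vertices and bandwidth at most $\beta n$. Then there are a partition
  of~$V(H)$ into possibly empty sets $A_1,B_1,\dots,A_\ell,B_\ell$ and a
  map~$h$ from $V(H)$ to the set of clusters such that, with
  $A_{\ell+1}:=\emptyset$,
  \begin{enumerate}[label={\rm(H\arabic*)}]
    \item\label{H:layers} every edge of~$H$ runs between $B_j$ and
      $A_j\cup A_{j+1}$ for some~$j$,
    \item\label{H:thin} $|B_j|\le\alpha n$, and $h$ sends all of~$B_j$ to one
      cluster~$W_j$, for each~$j$,
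    \item\label{H:hom} $\big(h(a),h(b)\big)$ is $(\eps,d,p)$-dense for every
      edge $ab$ of~$H$,
    \item\label{H:load} $|h^{-1}(U)|\le(1-\frac\gamma4)|U|$ for every
      cluster~$U$.
  \end{enumerate}
\end{lemma}

We shall embed $B_j$ after its neighbours, into a set $Y_j\subset W_j$ that
is reserved before any of these neighbours is embedded. The third lemma
implies that almost all ways of placing the neighbours of a vertex $b\in B_j$
leave many candidates for~$b$ in~$Y_j$.

\begin{lemma}[Common neighbourhood lemma]\label{lem:joint}
  For all $0<d,\mu<1$ there are $0<\eps,\delta<1$ such that the following
  holds for every fixed $\xi>0$. Let $\Gamma$ be uniform and
  $0\le k\le\Delta$. Let $X_1,\dots,X_k,Y\subset V$ be sets of size at least
  $\xi n$ such that each $(X_i,Y)$ is $(\eps,d,p)$-dense, and put
  $\Omega:=X_1\times\dots\times X_k$. If $\cS\subset\Omega$ and $Y'\subset Y$
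  satisfy $|\cS|\ge\mu|\Omega|$ and $|Y'|\ge\mu|Y|$, then
  \[
    \stars(\cS,Y')\ge\delta p^k|\Omega||Y|.
  \]
\end{lemma}

Here the sets need not be disjoint, and tuples may have repeated entries. The
last lemma chooses distinct candidates for the vertices of~$B_j$. It applies
because $B_j$ is tiny compared with~$Y_j$.

\begin{lemma}[Matching lemma]\label{lem:match}
  The graph $\Gamma=\Gnp$ a.a.s.\ has the following property. Let
  $S_1,\dots,S_m\subset V$ be sets of size at most~$\Delta$ such that each
  vertex lies in~$S_i$ for at most~$\Delta$ indices~$i$. For $i\in[m]$ let
  $C_i\subset\coN_\Gamma(S_i)\setminus(S_1\cup\dots\cup S_m)$ satisfy
  \[
    |C_i|\ge\max\big\{7p^{|S_i|}m,\ 2\Delta^3\log n\big\}.
  \]
  Then there are distinct vertices $v_1,\dots,v_m$ with $v_i\in C_i$ for
  all~$i$.
\end{lemma}

\section{Stars in random graphs}
\label{sec:stars}

A small set of vertices cannot contain the centres of many stars. This gives
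Hall's condition.

\begin{proof}[Proof of Lemma~\ref{lem:match}]
  Let $k\in[\Delta]$ and $t\ge1$, let $T_1,\dots,T_t$ be disjoint $k$-sets,
  and let~$X$ be a nonempty set of at most $\Delta^3t$ vertices outside them.
  The left-hand side of
  \begin{equation}\label{eq:stars}
    \sum_{i=1}^t\big|\coN_\Gamma(T_i)\cap X\big|
      <t\cdot\max\big\{7p^k|X|,\ 2\Delta^3\log n\big\}
  \end{equation}
  is binomial with mean $tp^k|X|$. So, by~\eqref{eq:ch2}, this inequality
  fails with probability at most $n^{-2\Delta^3t}$. Given $k$ and~$t$, the
  sets can be chosen in at most $n^{(\Delta+\Delta^3)t}$ ways. Since
  $\Delta\sum_{t\ge1}n^{-(\Delta^3-\Delta)t}=o(1)$, a.a.s.\
  \eqref{eq:stars} holds for all choices. Assume that it does.

  If the $v_i$ do not exist, Hall's theorem gives $I\subset[m]$ such that
  $X:=\bigcup_{i\in I}C_i$ has $|X|<|I|\le m$. No $S_i$ with $i\in I$ is
  empty, for then we would have $|C_i|\ge7m$. Hence at least $|I|/\Delta$ of
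  these sets have the same size $k\in[\Delta]$. Each meets fewer
  than~$\Delta^2$ of the others, so we can greedily select
  $t\ge|I|/\Delta^3$ disjoint ones. They are disjoint from~$X$, we have
  $|X|\le\Delta^3t$, and each of them satisfies
  \[
    \big|\coN_\Gamma(S_i)\cap X\big|\ge|C_i|
      \ge\max\big\{7p^k|X|,\ 2\Delta^3\log n\big\}.
  \]
  This contradicts~\eqref{eq:stars}.
\end{proof}

\section{Common neighbourhoods in dense pairs}
\label{sec:joint}

We build stars by adding one leaf at a time. A sample of about $p^{1-k}$
tuples of length $k-1$ determines a union of rectangles~$Z$ in which every
edge of~$G$ completes a star with~$k$ leaves. By induction $Z$ covers most of
a large rectangle, and by uniformity the uncovered part is too small to hold
all the edges of~$G$ in that rectangle.

\begin{proof}[Proof of Lemma~\ref{lem:joint}]
  It suffices to find $\eps$ and~$\delta$ for each~$k$ separately, and we use
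  induction on~$k$. For $k=0$ the family $\cS=\Omega$ consists of the empty
  tuple, and $\delta=\mu$ works with any~$\eps$. For $k\ge1$ let $\eps'$
  and~$\delta'$ be the constants for $k-1$, $d$ and $\mu':=d\mu/4$, and set
  \[
    \eps:=\min\{\eps',\mu/2\}\qquad\text{and}\qquad
    \delta:=d^2\mu^2\delta'/30.
  \]

  Write $\Omega':=X_1\times\dots\times X_{k-1}$, and for $x\in X_k$ let
  $\cS_x:=\{S\in\Omega':(S,x)\in\cS\}$. Let $X'$ be the set of $x\in X_k$
  with $|\cS_x|\ge\frac\mu2|\Omega'|$. As $|\cS|\ge\mu|\Omega|$, we have
  $|X'|\ge\frac\mu2|X_k|$. Thus the rectangle $Q:=X'\times Y'$ satisfies
  \begin{equation}\label{eq:Q}
    |Q|\ge\tfrac12\mu^2|X_k||Y|\ge\tfrac12\mu^2\xi^2n^2
    \qquad\text{and}\qquad e_G(Q)\ge dp|Q|.
  \end{equation}
  For $(x,y)\in Q$ put
  \[
    q(x,y):=\big|\{S\in\cS_x:y\in\coN_G(S)\}\big|\big/|\Omega'|,
  \]
  and call $(x,y)$ \emph{poor} if $q(x,y)<\delta'p^{k-1}$. For each $x\in X'$
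  the set $Y_x$ of those $y\in Y'$ for which $(x,y)$ is poor has
  $\stars(\cS_x,Y_x)<\delta'p^{k-1}|\Omega'||Y|$. The induction hypothesis
  therefore forces $|Y_x|<\mu'|Y|\le\frac d4|Y'|$. So at most $\frac d4|Q|$
  pairs are poor.

  Now let $m:=\lceil4/(d\delta'p^{k-1})\rceil\le5/(d\delta'p^{k-1})$, choose
  $S_1,\dots,S_m\in\Omega'$ independently and uniformly at random, and define
  \[
    Z:=\bigcup_{i=1}^m\ \{x\in X':S_i\in\cS_x\}\times
       \big(\coN_G(S_i)\cap Y'\big)\ \subset\ Q.
  \]
  A pair $(x,y)\in Q$ lies in the $i$th rectangle with probability $q(x,y)$.
  If it is not poor, it is missed by~$Z$ with probability at most
  $e^{-mq(x,y)}\le e^{-4/d}\le d/4$. Hence
  $\Exp|Q\setminus Z|\le\frac d2|Q|$.

  We have $m=O(p^{1-\Delta})=O(pn/\log n)$, because $p^\Delta n\ge\log n$. So
  uniformity applies to~$Q$ and to every outcome of~$Z$, and it gives
  $e_\Gamma(Q\setminus Z)\le p|Q\setminus Z|+o(pn^2)$. With~\eqref{eq:Q} this
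  yields
  \[
    \Exp e_G(Z)\ge e_G(Q)-\Exp e_\Gamma(Q\setminus Z)
      \ge\tfrac d2p|Q|-o(pn^2)\ge\tfrac16d\mu^2p|X_k||Y|.
  \]
  On the other hand, if $xy$ is an edge of~$G$, then each tuple~$S$ counted
  by $q(x,y)$ gives a tuple $(S,x)\in\cS$ with common neighbour~$y$.
  Therefore
  \[
    \Exp e_G(Z)\le m\sum_{(x,y)\in Q,\ xy\in E(G)}q(x,y)
      \le\frac{m}{|\Omega'|}\stars(\cS,Y').
  \]
  The two bounds together show that
  $\stars(\cS,Y')\ge d\mu^2p|\Omega||Y|/(6m)\ge\delta p^k|\Omega||Y|$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We begin with the constants. Decreasing $\eta$ or~$\gamma$ only strengthens
  the statement, so assume $\eta=\gamma<\frac12$. Put
  \[
    d:=\gamma^2/20,\qquad\sigma:=\gamma/16,\qquad
    \mu:=\tfrac12(\sigma/\Delta)^\Delta.
  \]
  Take $\eps$ and~$\delta$ from Lemma~\ref{lem:joint}, where we may assume
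  $\eps\le d$, and then $\xi$ from Lemma~\ref{lem:G}. Take $\beta$ from
  Lemma~\ref{lem:H} with $\alpha:=\delta\xi/7$, and let
  $c:=2\Delta^3/(\delta\xi)>1$.

  A.a.s.\ $\Gamma$ is uniform and has the property in Lemma~\ref{lem:match}.
  Fix such a~$\Gamma$, and let $G$ and~$H$ be as in the theorem.
  Lemma~\ref{lem:G} provides clusters, and Lemma~\ref{lem:H} provides the
  sets $A_j$, $B_j$, $W_j$ and the map~$h$.

  We construct an embedding~$f$ with $f(w)\in h(w)$ for all $w\in V(H)$.
  Call a vertex of~$G$ \emph{free} if at the given moment it is neither an
  image under~$f$ nor reserved. For $j=1,\dots,\ell+1$ in turn we take the
  following steps, omitting \ref{st:res} and~\ref{st:A} when $j=\ell+1$,
  and~\ref{st:B} when $j=1$.
  \begin{enumerate}[label={\rm(\alph*)}]
    \item\label{st:res} Reserve any set $Y_j$ of $\lceil\sigma|W_j|\rceil$
      free vertices of~$W_j$.
    \item\label{st:A} Map the vertices of~$A_j$, one by one, to free
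      vertices.
    \item\label{st:B} Map $B_{j-1}$ into $Y_{j-1}$, and cancel the
      reservation of~$Y_{j-1}$.
  \end{enumerate}
  By~\ref{H:load}, a cluster~$U$ never contains more than $(1-4\sigma)|U|$
  images. At most two sets are reserved at any time, so $U$ contains at most
  $2\lceil\sigma|U|\rceil<3\sigma|U|$ reserved vertices. Hence
  \begin{equation}\label{eq:free}
    \text{every cluster $U$ always has more than $\sigma|U|$ free vertices.}
  \end{equation}
  In particular, step~\ref{st:res} is possible. We now explain the other two
  steps.

  \smallskip\noindent\emph{Step \ref{st:A}.}
  Suppose that $Y_i$ has just been reserved, and let $b\in B_i$ have
  neighbours $a_1,\dots,a_k$. By~\ref{H:layers}, none of them is embedded
  yet. Call a tuple $S\in\Omega_b:=h(a_1)\times\dots\times h(a_k)$
  \emph{bad} if
  \[
    \big|\coN_G(S)\cap Y_i\big|<\delta p^k|W_i|.
  \]
  The family~$\cS$ of bad tuples has
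  $\stars(\cS,Y_i)<\delta p^k|\Omega_b||W_i|$. Since $|Y_i|\ge\mu|W_i|$,
  Lemma~\ref{lem:joint} and~\ref{H:hom} imply that $|\cS|<\mu|\Omega_b|$.
  From now on let $\rho(b)$ be the proportion of bad tuples among the tuples
  in~$\Omega_b$ that agree with~$f$ on the neighbours of~$b$ embedded so far.
  We shall ensure that
  \begin{equation}\label{eq:risk}
    \rho(b)\le\mu(\Delta/\sigma)^s
    \quad\text{when $s$ neighbours of $b$ have been embedded.}
  \end{equation}
  We have just seen that this holds for $s=0$.

  Let $a\in A_j$ be the next vertex to be embedded. Each neighbour~$b$ of~$a$
  lies in $B_{j-1}\cup B_j$, so $\rho(b)$ is already defined. Its current
  value is the average, over all $v\in h(a)$, of the value it would take
  after setting $f(a):=v$. By Markov's inequality, at most
  $(\sigma/\Delta)|h(a)|$ choices of~$v$ would violate~\eqref{eq:risk}
  for~$b$. The neighbours of~$a$ thus exclude at most $\sigma|h(a)|$ vertices
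  altogether. By~\eqref{eq:free} some free vertex of~$h(a)$ remains, and we
  take it as~$f(a)$.

  \smallskip\noindent\emph{Step \ref{st:B}.}
  By now all neighbours of each $b\in B_{j-1}$ are embedded, so
  $\rho(b)\in\{0,1\}$. As \eqref{eq:risk} gives $\rho(b)\le\frac12$, the
  tuple of their images is not bad. In other words, the sets
  $S_b:=f(N_H(b))$ and $C_b:=\coN_G(S_b)\cap Y_{j-1}$ satisfy
  \[
    |C_b|\ge\delta\xi p^{|S_b|}n
      \ge\max\big\{7p^{|S_b|}|B_{j-1}|,\ 2\Delta^3\log n\big\}.
  \]
  Here we used $|B_{j-1}|\le\alpha n$ and
  $p^{|S_b|}n\ge p^\Delta n\ge c\log n$. Each vertex lies in at most~$\Delta$
  of the sets~$S_b$, and $Y_{j-1}$ contains no images, having been reserved.
  So Lemma~\ref{lem:match} gives distinct vertices $f(b)\in C_b$ for
  $b\in B_{j-1}$.

  \smallskip
  The resulting map~$f$ is injective. By~\ref{H:layers} every edge of~$H$ has
  an end~$b$ in some~$B_j$, and $f(b)$ is adjacent in~$G$ to the images of
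  all neighbours of~$b$. Thus $f$ embeds $H$ into~$G$.
\end{proof}

\section{A dense partition of $G$}
\label{sec:G}

Since only lower bounds on densities are needed, we can simply collect
disjoint sparse rectangles for as long as they cover a substantial new area.

\begin{proof}[Proof of Lemma~\ref{lem:G}]
  The \emph{cells} of a partition~$\cP$ of~$V$ are the rectangles $X\times Y$
  with $X,Y\in\cP$. We maintain a partition~$\cP$ and a union of cells~$Z$
  with $e_G(Z)\le dp|Z|$, starting from $\cP=\{V\}$ and $Z=\emptyset$. Let
  $F$ be the union of the cells $X\times Y$ outside~$Z$ for which $(X,Y)$ is
  not $(\eps,d,p)$-dense. If $|F|\le\eps n^2$, we stop. Otherwise we choose
  in each of these cells a rectangle $X'\times Y'$ with
  $|X'||Y'|\ge\eps^2|X||Y|$ and $e_G(X'\times Y')<dp|X'||Y'|$. We add the
  chosen rectangles to~$Z$, refine~$\cP$ by all their sides, and repeat.

  The new rectangles are disjoint from each other and from the old~$Z$. So
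  $e_G(Z)\le dp|Z|$ remains true, and $|Z|$ grows by at least $\eps^3n^2$.
  Hence we stop after at most $\eps^{-3}$ steps. One step turns $r$ parts
  into at most $r4^r$, so the final partition has at most $r_1=r_1(\eps)$
  parts.

  For $x\in X\in\cP$ let $D(x)$ be the union of all $Y\in\cP$ for which
  $(X,Y)$ is $(\eps,d,p)$-dense. Put
  \[
    L:=\big\{x\in V:|D(x)|<(\tfrac12+\tfrac\gamma2)n\big\}
    \qquad\text{and}\qquad
    D:=\{(x,y):x\in L,\ y\in D(x)\}.
  \]
  Then $L$ is a union of parts and $L\times V\subset D\cup F\cup Z$. The
  degree condition gives
  \[
    (\tfrac12+\gamma)\,e_\Gamma(L\times V)\le e_G(L\times V)
      \le e_\Gamma(D)+e_\Gamma(F)+e_G(Z).
  \]
  Both $D$ and~$F$ are unions of at most $r_1^2$ rectangles. Applying
  uniformity and dividing by~$pn$, we obtain
  \[
    (\tfrac12+\gamma)|L|\le(\tfrac12+\tfrac\gamma2)|L|+(\eps+d+o(1))n.
  \]
  As $\eps+d\le\gamma^2/10$, it follows that $|L|\le\gamma n/4$.

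  Let $\xi:=\gamma/(4r_1)$. Discard the parts inside~$L$ and the parts with
  fewer than $\xi n$ vertices, and take the remaining parts as clusters.
  Fewer than $\gamma n/2$ vertices are discarded. This gives~\ref{G:size}
  and, by the definition of~$L$, also~\ref{G:deg}.
\end{proof}

\section{A partition of $H$}
\label{sec:H}

We send long blocks of layers to random dense pairs, which balances the load
even if the colour classes of~$H$ have very different sizes. Moving one layer
per block then joins the blocks up.

\begin{proof}[Proof of Lemma~\ref{lem:H}]
  Choose an integer~$N$ that is large in terms of $\gamma$, $\xi$
  and~$\alpha$, and put $\ell:=N^2$ and $\beta:=1/N^2$. Let $A$ and~$B$ be
  the colour classes of~$H$. Cut a list of~$V(H)$ that witnesses the
  bandwidth into intervals $I_1,I_2,\dots$ of $\lceil\beta n\rceil$ vertices,
  the last possibly shorter. There are at most~$\ell$ intervals; set
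  $I_s:=\emptyset$ for all other indices~$s$. For $j\in[\ell]$ define
  \[
    A_j:=A\cap(I_{2j-2}\cup I_{2j-1})\qquad\text{and}\qquad
    B_j:=B\cap(I_{2j-1}\cup I_{2j}).
  \]
  These \emph{layers} partition $V(H)$, and each has at most
  $3n/N^2\le\alpha n$ vertices. The ends of an edge lie in equal or
  consecutive intervals, so~\ref{H:layers} holds.

  For $x,y\in V^*$ write $x\sim y$ if their clusters form an
  $(\eps,d,p)$-dense pair. By~\ref{G:deg}, each $x\in V^*$ is related to more
  than half of~$V^*$. Hence for any $x,x'\in V^*$ there is $z\in V^*$ with
  $x\sim z\sim x'$. Moreover, there is a permutation~$\pi$ of~$V^*$ with
  $x\sim\pi(x)$ for all~$x$. Indeed, Hall's condition holds: a nonempty set
  has more than $|V^*|/2$ neighbours under~$\sim$, and a set with more than
  $|V^*|/2$ elements has all of~$V^*$ as its neighbourhood.

  Choose $x_1,\dots,x_N\in V^*$ independently and uniformly at random. For
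  $t\in[N]$ and $(t-1)N<j\le tN$, let $h$ send $A_j$ to the cluster of~$x_t$
  and $B_j$ to the cluster~$W_j$ of~$\pi(x_t)$. Both $x_t$ and $\pi(x_t)$ are
  uniformly distributed, so every cluster~$U$ satisfies
  \[
    \Exp|h^{-1}(U)|=|V(H)|\frac{|U|}{|V^*|}
      \le\frac{1-\gamma}{1-\gamma/2}|U|\le(1-\tfrac\gamma2)|U|.
  \]
  Also, $|h^{-1}(U)|$ is a sum of $N$ independent variables with values in
  $[0,6n/N]$, so its variance is at most $36n^2/N$. By Chebyshev's inequality
  it exceeds its mean by more than $\gamma\xi n/8$ with probability at most
  $2304/(\gamma^2\xi^2N)<\xi$. There are at most $1/\xi$ clusters, so we can
  fix $x_1,\dots,x_N$ such that this happens for no cluster.

  The only edges of~$H$ that may violate~\ref{H:hom} run between $B_{tN}$ and
  $A_{tN+1}$ for some $t<N$. For each such~$t$ pick $z_t$ with
  $x_t\sim z_t\sim x_{t+1}$, redefine $W_{tN}$ to be the cluster of~$z_t$,
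  and send $B_{tN}$ there instead. Now \ref{H:thin} and~\ref{H:hom} hold. We
  have moved at most $3n/N\le\gamma\xi n/8$ vertices, so each cluster~$U$
  satisfies
  \[
    |h^{-1}(U)|\le(1-\tfrac\gamma2)|U|+\tfrac14\gamma\xi n
      \le(1-\tfrac\gamma4)|U|,
  \]
  which is~\ref{H:load}.
\end{proof}

\end{document}
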